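\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Brownian limit for the Riemann zeta function\\
near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, unconditional proof of Vassaux's theorem that $\log\zeta$, followed
along a random horizontal line and suitably rescaled, converges to a complex Brownian
motion. The proof rests on one first moment estimate: for $2\leq x\leq T^{1/16}$ and a
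weighted sum $P$ over the primes up to $x^2$,
\[
\frac1T\int_0^T\sup_{\sigma\geq 1/2}\big|\log\zeta(\sigma+it)-P(\sigma+it)\big|\,\rd t
\ll\frac{\log T}{\log x}.
\]
It is obtained by integrating the explicit formula for $\zeta'/\zeta$, in absolute value,
over a half-strip.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Values of $\zeta$ at a random height}

Let $\tau$ be uniformly distributed on $[0,T]$. Selberg \cite{Sel} proved that, as
$T\to\infty$,
\begin{equation}\label{clt}
\frac{\log\zeta(\hf+i\tau)}{\sqrt{\log\log T}}
\overset{\text{law}}{\longrightarrow}\mathscr N_{\C},
\end{equation}
the limit being a standard complex Gaussian variable. Other proofs are due to Bombieri and
Hejhal \cite{BH} and, for the real part, to Radziwi{\l}{\l} and Soundararajan \cite{RS}.
Bourgade \cite{Bou} determined the joint limit law at finitely many nearby points.

Vassaux \cite{Vas} showed that the Gaussian variable in \eqref{clt} is the endpoint of a
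Brownian path, which $\log\zeta(\sigma+i\tau)$ traces as $\sigma$ decreases to $\hf$.
(Dong and Iksanov \cite{DI} have a similar result for series over primes with independent
random coefficients.) The difficulty is to control all $\sigma$ at once, although the line
may pass close to zeroes of $\zeta$. The purpose of this paper is to do so by a simpler
argument.

\subsection{Main result}

For $\alpha\in[0,\infty]$, with the convention $(\log T)^{-\infty}=0$, put
\[
Z^{(T)}(\alpha)=\frac{1}{\sqrt{\log\log T}}\,
\log\zeta\Big(\frac12+\frac1{(\log T)^{\alpha}}+i\tau\Big).
\]
Let $B=(B_1+iB_2)/\sqrt2$, with $B_1,B_2$ independent standard real Brownian motions. We
prove the following statement, which combines Theorem 1.1 and Remark 1.2 of \cite{Vas}.

\begin{theorem}[Vassaux]\label{main}
As $T\to\infty$, the process $(Z^{(T)}(\alpha))_{0\leq\alpha\leq1}$ converges in law to $B$
in $\mathcal C^0([0,1],\C)$ with the uniform norm. More generally, $Z^{(T)}$ converges in
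law to $\alpha\mapsto B(\alpha\wedge1)$ in $\mathcal C^0([0,\infty],\C)$ with the uniform
norm.
\end{theorem}

The only earlier proof we know is that of \cite{Vas}. It derives the finite-dimensional
limits from Selberg's mean square approximation of $\log\zeta$ and a central limit theorem
of \cite{Bou}. For tightness it bounds fourth moments of the increments of $\log\zeta$
itself. This calls for Selberg's pointwise estimate to the right of an abscissa
$\sigma_{x,t}$ that depends on the zeroes, a moment bound at that random abscissa, the
removal of an exceptional set of heights, a tightness criterion allowing such a set, and a
separate argument close to the critical line.

None of these steps is needed here. We bound the expected \emph{total variation} in $\sigma$
of the difference between $\log\zeta$ and a short sum over primes. This expectation is an
area integral, and the poles of $\zeta'/\zeta$ are integrable with respect to area, so the
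zeroes do not have to be avoided. What remains is an elementary limit theorem for the prime
sum. The only deep input is Selberg's zero density theorem, which \cite{Vas} also uses. We
do not assume \eqref{clt}, and we use neither the Riemann hypothesis nor any zero-free
region.

Several ideas are borrowed. Estimating the error in an explicit formula in the first moment,
one zero at a time and with a density theorem, is the approach of Bombieri and Hejhal
\cite{BH} to \eqref{clt}. Area integrals of Selberg's formula also occur in the work of
Bourgade and Kuan \cite{BK} on linear statistics of the zeroes. The comparison of moments
with independent phases is classical (see \cite[Section 3]{Bou}), and the fourth moment of
the prime sum is used for tightness as in \cite{Vas}. Our contribution is to observe that
the first moment argument controls the whole half-line, and so reduces tightness for
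$\log\zeta$ to tightness for the prime sum.

\subsection{Consequences}

The value $\alpha=\infty$ gives back \eqref{clt}. We also recall the main application in
\cite{Vas}, where further ones can be found.

\begin{corollary}[Reflection principle, \cite{Vas}]
As $T\to\infty$,
\[
\frac1{\sqrt{\log\log T}}\sup_{\sigma\geq1/2}\log|\zeta(\sigma+i\tau)|
\overset{\rm law}{\longrightarrow}|\mathscr N(0,\hf)|.
\]
\end{corollary}

\begin{proof}
Since $\log\zeta$ is bounded for $\sigma\geq\frac32$, the left side is
$\max\Rea Z^{(T)}+o(1)$. By Theorem \ref{main} it converges in law to
$\max_{[0,1]}B_1/\sqrt2$, which is distributed as $|B_1(1)|/\sqrt2$.
\end{proof}

\subsection{Notation}

We write $s=\sigma+it$, $L=\log\log T$ and $\eta_\alpha=(\log T)^{-\alpha}=e^{-\alpha L}$.
The letter $p$ denotes a prime, $\Lambda$ is von Mangoldt's function, $\wedge$ is the
minimum, and $f\ll g$ stands for $f=O(g)$. The letter $\rho=\beta+i\gamma$ runs over
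\emph{all} zeroes of $\zeta$, trivial ones included, with multiplicity. Almost surely
$\tau$ is neither $0$ nor the ordinate of a zero, and then, as usual,
$\log\zeta(\sigma+i\tau)=-\int_\sigma^\infty\frac{\zeta'}{\zeta}(u+i\tau)\,\rd u$. In
particular $Z^{(T)}$ is almost surely continuous.

\section{Overview of the proof of Theorem \ref{main}}

\subsection{Classical tools}

For $x\geq2$, define
\[
w(n)=\begin{cases}
1&\text{if }n\leq x,\\
\log(x^2/n)/\log x&\text{if }x\leq n\leq x^2,\\
0&\text{if }n\geq x^2,
\end{cases}
\qquad
P(s)=\sum_p\frac{w(p)}{p^s},
\qquad
K(z)=\frac{x^{-z}-x^{-2z}}{z^2\log x}.
\]
We quote three results.

\medskip\noindent\emph{Selberg's explicit formula} \cite[Theorem 14.20]{Tit}. If $s\neq1$
and $\zeta(s)\neq0$, then
\begin{equation}\label{explicit}
\frac{\zeta'}{\zeta}(s)+\sum_n\frac{w(n)\Lambda(n)}{n^s}=\sum_\rho K(s-\rho)-K(s-1).
\end{equation}
This identity is unconditional. For $\sigma\geq\hf$ the sum over $n$ equals
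$\frac1{2\pi i}\int_{\Rea z=2}K(-z)\frac{\zeta'}{\zeta}(s+z)\,\rd z$, and the other terms
are the residues met on moving the contour to the left.

\medskip\noindent\emph{Counting zeroes.} For $R\geq2$ there are $O(R\log R)$ zeroes with
$|\rho|\leq R$ \cite[Theorem 9.4]{Tit}. Selberg's density theorem
(\cite[Theorem 1]{Sel}, \cite[Theorem 9.19(C)]{Tit}) states that, uniformly in $u\geq0$,
\begin{equation}\label{density}
N(u,R):=\#\{\rho:\ \beta>\hf+u,\ |\gamma|\leq R\}\ll R^{1-u/4}\log R.
\end{equation}

\medskip\noindent\emph{Kolmogorov's criterion} \cite[Theorem XIII.1.8]{RY}. A sequence of
continuous processes $Y_n$ on $[0,1]$ is tight if $(Y_n(0))$ is tight and
$\E|Y_n(\alpha')-Y_n(\alpha)|^4\ll|\alpha'-\alpha|^2$ uniformly in $n,\alpha,\alpha'$.

\subsection{Reduction to a sum over primes}

The theorem follows from two propositions.

\begin{proposition}\label{primes}
Take $x=T^{1/L^{1/4}}$ and set $Y^{(T)}(\alpha)=L^{-1/2}P(\hf+\eta_\alpha+i\tau)$. As
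$T\to\infty$, the restriction of $Y^{(T)}$ to $[0,1]$ converges in law to $B$ in
$\mathcal C^0([0,1],\C)$, and
\begin{equation}\label{frozen}
\E\sup_{\alpha\geq1}|Y^{(T)}(\alpha)-Y^{(T)}(1)|\longrightarrow0.
\end{equation}
\end{proposition}

\begin{proposition}\label{approx}
Uniformly for $2\leq x\leq T^{1/16}$,
\[
\E\sup_{\sigma\geq1/2}\big|\log\zeta(\sigma+i\tau)-P(\sigma+i\tau)\big|
\ll\frac{\log T}{\log x}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
With $x$ as in Proposition \ref{primes} we have $\log T/\log x=L^{1/4}$, so Proposition
\ref{approx} gives $\E\|Z^{(T)}-Y^{(T)}\|_\infty\ll L^{-1/4}$ for large $T$. Together with
\eqref{frozen}, this shows that
\[
\E\sup_{0\leq\alpha\leq\infty}|Z^{(T)}(\alpha)-Y^{(T)}(\alpha\wedge1)|\longrightarrow0.
\]
By Proposition \ref{primes}, $Y^{(T)}(\cdot\wedge1)$ converges in law to $B(\cdot\wedge1)$.
Convergence in law can be tested on bounded Lipschitz functionals, so $Z^{(T)}$ has the
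same limit. Restriction to $[0,1]$ gives the first assertion.
\end{proof}

We prove Proposition \ref{primes} in Section \ref{secprimes} and Proposition \ref{approx}
in Section \ref{seczeroes}.

\section{Moments of the prime sum}\label{secprimes}

In this section $T$ is large and $x=T^{1/L^{1/4}}$, so that every fixed power of $x$ is
$o(T)$. Write
\[
Y^{(T)}(\alpha)=\sum_{p\leq x^2}c_p(\alpha)p^{-i\tau},
\qquad c_p(\alpha)=\frac{w(p)}{\sqrt L\,p^{1/2+\eta_\alpha}}.
\]
We need two elementary lemmas, whose proofs close the section.

\begin{lemma}\label{mean}
If $m,n\leq N$ are distinct positive integers, then $|\E(m/n)^{i\tau}|\leq2N/T$. If
$N\leq\sqrt T$, then for all complex numbers $a_n$,
\[
\E\Big|\sum_{n\leq N}a_nn^{-i\tau}\Big|^2\leq3\sum_{n\leq N}|a_n|^2.
\]
\end{lemma}

\begin{lemma}\label{coef}
Uniformly for $0\leq\alpha\leq\alpha'\leq1$,
\[
\sum_p\big(c_p(\alpha')-c_p(\alpha)\big)^2\ll\alpha'-\alpha
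\qquad\text{and}\qquad
\sum_pc_p(\alpha)c_p(\alpha')=\alpha+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{primes}]
\emph{Finite-dimensional distributions.} Fix $\alpha_1,\dots,\alpha_r\in[0,1]$ and
$\mu_1,\dots,\mu_r\in\C$, and put $a_p=\sum_j\mu_jc_p(\alpha_j)$. Then $\max_p|a_p|\to0$
and, by Lemma \ref{coef},
\[
\sum_p|a_p|^2\longrightarrow V:=\sum_{j,l}\mu_j\overline{\mu_l}\,(\alpha_j\wedge\alpha_l).
\]
The law of $\Rea\sum_j\mu_jB(\alpha_j)$ is $\mathscr N(0,V/2)$. By the Cram\'er--Wold
device and the method of moments, it suffices to show that the moments of
$S=\Rea\sum_pa_pp^{-i\tau}$ tend to those of this law.

Let $S_*=\Rea\sum_pa_pU_p$, where the $U_p$ are independent and uniform on the unit circle.
Uniformly for complex $|z|\leq1$,
\[
\E e^{zS_*}=\prod_p\Big(1+\frac{z^2|a_p|^2}{4}+O(|a_p|^4)\Big)\longrightarrow e^{Vz^2/4},
\]
so the moments of $S_*$ have the required limits, by Cauchy's formula. Now fix $k$ and
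expand $S^k$. We obtain terms $(m/n)^{i\tau}$ with $m,n\leq x^{2k}$, and the moduli of
their coefficients add up to $(\sum_p|a_p|)^k\leq x^{2k}$. By unique factorisation, the
corresponding monomial in $S_*^k$ has mean $1$ if $m=n$ and mean $0$ otherwise. Lemma
\ref{mean} therefore gives $|\E S^k-\E S_*^k|\leq2x^{4k}/T\to0$.

\smallskip
\emph{Tightness.} Let $\alpha,\alpha'\in[0,1]$ and $d_p=c_p(\alpha')-c_p(\alpha)$. The
square of $\sum_pd_pp^{-i\tau}$ is a Dirichlet polynomial of length at most
$x^4\leq\sqrt T$, with coefficient $d_p^2$ at $p^2$ and $2d_pd_q$ at $pq$ for primes $p<q$.
The two lemmas give
\[
\E|Y^{(T)}(\alpha')-Y^{(T)}(\alpha)|^4\leq6\Big(\sum_pd_p^2\Big)^2\ll|\alpha'-\alpha|^2.
\]
We have just seen that $Y^{(T)}(0)$ converges in law, so Kolmogorov's criterion applies
along any sequence $T\to\infty$. Hence $Y^{(T)}$ converges in law to $B$ on $[0,1]$.

\smallskip
\emph{The range $\alpha\geq1$.} For $\sigma\geq\hf$, Lemma \ref{mean} and Mertens' estimate
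give $\E|P'(\sigma+i\tau)|^2\leq3\sum_{p\leq x^2}(\log p)^2/p\ll(\log x)^2$. So the
expectation in \eqref{frozen} is at most
\[
\frac1{\sqrt L}\int_{1/2}^{1/2+1/\log T}\E|P'(\sigma+i\tau)|\,\rd\sigma
\ll\frac{\log x}{\sqrt L\,\log T}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{mean}]
Direct integration gives $|\E(m/n)^{i\tau}|\leq2/(T|\log(m/n)|)$, and
$|\log(m/n)|\geq1/N$. The off-diagonal terms of the mean square thus contribute at most
$\frac{2N}T(\sum|a_n|)^2\leq\frac{2N^2}T\sum|a_n|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coef}]
Let $G(u)=\sum_pp^{-1-u}$. By the Euler product and the simple pole of $\zeta$ at $1$, for
$0<u\leq3$,
\[
G(u)=\log\frac1u+O(1),\qquad 0\leq-G'(u)\leq-\frac{\zeta'}{\zeta}(1+u)\ll\frac1u.
\]
The numbers $w(p)$ and $p^{-\eta_{\alpha'}}-p^{-\eta_\alpha}$ lie in $[0,1]$. Therefore
\[
L\sum_p\big(c_p(\alpha')-c_p(\alpha)\big)^2\leq G(\eta_{\alpha'})-G(\eta_\alpha)
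\ll\log\frac{\eta_\alpha}{\eta_{\alpha'}}=(\alpha'-\alpha)L.
\]
Next let $\delta=\eta_\alpha+\eta_{\alpha'}\in[\eta_\alpha,2\eta_\alpha]$. The sum
$L\sum_pc_p(\alpha)c_p(\alpha')=\sum_pw(p)^2p^{-1-\delta}$ differs from
$G(\delta)=\alpha L+O(1)$ by at most
\[
\sum_{p>x}\frac1{p^{1+\delta}}\leq2\Big(G(\delta)-G\big(\delta+\tfrac1{\log x}\big)\Big)
\ll\frac1{\delta\log x}\leq\frac{\log T}{\log x}=L^{1/4},
\]
where we used $1-p^{-1/\log x}\geq\hf$ for $p>x$. Dividing by $L$ completes the proof.
\end{proof}

\section{The contribution of the zeroes}\label{seczeroes}

It remains to prove Proposition \ref{approx}, so let $2\leq x\leq T^{1/16}$. We first bound
the area integral of one term of \eqref{explicit}, and then sum.

\subsection{A single zero}

\begin{lemma}\label{one}
Uniformly in $\omega\in\C$,
\[
\int_{\R}\int_{1/2}^\infty|K(\sigma+it-\omega)|\,\rd\sigma\,\rd t
\ll\frac{1+x^{2\Rea\omega-1}}{\log x}.
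\]
\end{lemma}

\begin{proof}
Set $b=(\Rea\omega-\hf)\log x$. After the substitution $z=u+iv=(s-\omega)\log x$, the
integral becomes
\[
\frac1{\log x}\iint_{u\geq-b}\frac{|e^{-z}-e^{-2z}|}{|z|^2}\,\rd u\,\rd v.
\]
On the disc $|z|\leq1$ the integrand is $O(1/|z|)$, and its integral there is $O(1)$.
Outside the disc it is at most $2(e^{-u}+e^{-2u})/(1+v^2)$, whose integral over $u\geq-b$
is $\ll e^b+e^{2b}\ll1+e^{2b}$.
\end{proof}

\subsection{Summing over the zeroes}

\begin{proof}[Proof of Proposition \ref{approx}]
By \eqref{explicit}, the derivative of $\log\zeta-P$ is
\[
\sum_\rho K(s-\rho)-K(s-1)-Q(s),
\qquad\text{where}\quad Q(s)=\sum_p\sum_{k\geq2}\frac{w(p^k)\log p}{p^{ks}}.
\]
For a function $f$, write $I(f)=\E\int_{1/2}^\infty|f(\sigma+i\tau)|\,\rd\sigma$. Since
$\log\zeta-P$ tends to $0$ as $\sigma\to\infty$, its modulus on a horizontal half-line is
at most its total variation there. By Tonelli's theorem,
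\begin{equation}\label{variation}
\E\sup_{\sigma\geq1/2}|(\log\zeta-P)(\sigma+i\tau)|
\leq\sum_\rho I\big(K(\cdot-\rho)\big)+I\big(K(\cdot-1)\big)+I(Q).
\end{equation}

\emph{The zeroes with $|\rho|\leq2T$, and the pole.} There are $O(T\log T)$ such zeroes. If
$\beta\leq\hf$ then $x^{2\beta-1}\leq1$, and otherwise
$x^{2\beta-1}=1+2\log x\int_0^{\beta-1/2}x^{2u}\,\rd u$. From \eqref{density} and
$x^2\leq T^{1/8}$ we get
\begin{align*}
\sum_{|\rho|\leq2T}(1+x^{2\beta-1})
&\ll T\log T+\log x\int_0^\infty x^{2u}N(u,2T)\,\rd u\\
&\ll T\log T\Big(1+\log x\int_0^\infty T^{-u/8}\,\rd u\Big)\ll T\log T.
\end{align*}
Lemma \ref{one} gives $I(K(\cdot-\rho))\ll(1+x^{2\beta-1})/(T\log x)$, so these zeroes
contribute $O(\log T/\log x)$ to \eqref{variation}. The same lemma gives
$I(K(\cdot-1))\ll x/T\leq1$.

\smallskip
\emph{The zeroes with $|\rho|>2T$.} Each of them is either negative or in the critical
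strip. In both cases $|s-\rho|\geq|\rho|/4$ for $\sigma\geq\hf$ and $0\leq t\leq T$. As
$\beta\leq1$, it follows that $|K(s-\rho)|\ll x^{3/2-\sigma}|\rho|^{-2}$. Integrating in
$\sigma$ and counting the zeroes in dyadic ranges, we find that their contribution is
\[
\ll x\sum_{|\rho|>2T}\frac1{|\rho|^2}\ll\frac{x\log T}{T}\ll1.
\]

\emph{The prime powers.} The polynomial $Q$ has length at most $x^2\leq\sqrt T$, and each
$p^k$ occurring in it is at least $4$. For $\sigma\geq\hf$, Lemma \ref{mean} gives
\[
\E|Q(\sigma+i\tau)|^2\leq3\cdot4^{1-2\sigma}\sum_p\sum_{k\geq2}\frac{(\log p)^2}{p^k}
\ll4^{-2\sigma}.
\]
By the Cauchy--Schwarz inequality, $I(Q)\ll\int_{1/2}^\infty4^{-\sigma}\,\rd\sigma\ll1$.

\smallskip
The right side of \eqref{variation} is therefore $O(\log T/\log x)$. This proves
Proposition \ref{approx}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
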